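\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathfrak F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbf H}
\newcommand{\supp}{\operatorname{supp}}

\title[Affine restriction beyond Stein--Tomas]{Affine Fourier restriction for convex hypersurfaces of finite type beyond the Stein--Tomas range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal H\subset\R^{d+1}$, $d\ge2$, be a compact, smooth, convex hypersurface of finite type. We prove the $L^p$--$L^q$ extension estimate for the affine surface measure of $\mathcal H$ on the scaling line $q=(d+2)p'/d$ whenever
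\[ q>2+\frac 8{3d}. \]
The range contains in its interior the affine Stein--Tomas estimate, which Lee and Oh obtained for analytic $\mathcal H$ when $d=2,3$. For $d\ge3$ it is also larger than the bilinear range. The same estimate holds on the entire graph of a convex polynomial, with a constant that depends on the polynomial only through its degree. For other powers of the Gaussian curvature, and for the surface measure itself, we show that the Knapp example is the only obstruction in a range of exponents with $p>2$. The conjectured range $q>2+2/d$ is not reached.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$ and let $\mathcal H$ be the graph of a smooth convex function $\phi:[-2,2]^d\to\R$. We assume that $\phi$ is of finite type. That is, for some $k\ge2$,
\begin{equation}\label{type}
\sum_{j=2}^k|(v\cdot\nabla)^j\phi(\xi)|\ge c>0
\end{equation}
for all $\xi$ and all unit vectors $v$. We write $\bH\phi=\det\nabla^2\phi$ and $\bH^z\phi=(\bH\phi)^z$, so that $\bH\phi$ is comparable to the Gaussian curvature. The extension operator of $\mathcal H$ is
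\[
\E g(x,t)=\E_\phi g(x,t)=\int e^{i(x\cdot\xi+t\phi(\xi))}g(\xi)\,d\xi .
\]
Given a weight $w\ge0$, we are interested in the estimate
\begin{equation}\label{ext}
\|\E(fw)\|_{L^q(\R^{d+1})}\le C\|f\|_{L^p(w)} .
\end{equation}
By duality, it says that the Fourier transform restricts from $L^{q'}(\R^{d+1})$ to $L^{p'}(\mathcal H,w\,d\xi)$.

\subsection{Restriction with the damping factor}
The weight $w=\bH^{1/(d+2)}\phi$ defines the affine surface measure. It is expected to compensate exactly for the vanishing of the curvature. More precisely, the \emph{affine restriction conjecture} (see, e.g., \cite{CZ,Sto}) predicts \eqref{ext} for this weight whenever
\begin{equation}\label{line}
q=\frac{d+2}{d}\,p'
\end{equation}
and $q>2+2/d$. On the line \eqref{line} the inequality is affine invariant. For $d=1$ the conjecture is a theorem of Sj\"olin \cite{Sj}.

For degenerate hypersurfaces with $d\ge2$, most of the literature concerns $p=2$, that is, the Stein--Tomas exponent
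\[ q_*=2+4/d. \]
In $\R^3$, homogeneous polynomials were treated by Carbery--Kenig--Ziesler \cite{CKZ}, and smooth surfaces by Li \cite{Li} with an $\epsilon$ loss in the damping order. Lee and Oh \cite{LO} proved the estimate at $q=q_*$ for convex analytic $\phi$ of finite type when $d=2,3$, and missed only the endpoint when $d=4$. Their argument rests on the optimal decay of the Fourier transform of $\bH^{1/2}\phi\,d\xi$. That decay can fail for $d\ge5$ \cite{CDMM}.

The results for $q<q_*$ that we know of require a special form of $\phi$. Stovall \cite{Sto} obtained affine estimates for a class of radial polynomials, in a range slightly larger than Tao's bilinear range $q>2+4/(d+1)$ \cite{T2}. For the surface measure, Buschenhenke--M\"uller--Vargas \cite{BMV} and Schwend--Stovall \cite{SS} studied sums of functions of one variable. In the nondegenerate case the full range has recently been announced, for positively curved surfaces in $\R^3$ \cite{OAI} and, through local smoothing, for the paraboloid and the sphere in all dimensions (see \cite{XW,Chung}). A hypersurface of finite type can be cut into nondegenerate pieces, but there are infinitely many of them and each is normalized by a different affine map. The difficulty lies in adding up their contributions.

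\subsection{Main result}
Let $B_r$ be the closed ball of radius $r$ centered at the origin.

\begin{thm}\label{main}
Let $d\ge2$, $q>2+8/(3d)$, and let $p$ be given by \eqref{line}.
\begin{enumerate}
\item[$(a)$] If $\phi$ is smooth, convex and of finite type, then \eqref{ext} holds with $w=\mathbf 1_{B_1}\bH^{1/(d+2)}\phi$.
\item[$(b)$] If $\phi$ is a convex polynomial on $\R^d$ of degree at most $k$, then \eqref{ext} holds with $w=\bH^{1/(d+2)}\phi$ on all of $\R^d$, and $C$ depends only on $d,k,q$.
\end{enumerate}
\end{thm}

For a given $q$ the exponent $p$ cannot be lowered. The threshold $2+8/(3d)$ equals the bilinear exponent when $d=2$ and is smaller when $d\ge3$. It is the exponent which Guth \cite{G} obtained for the paraboloid, off the scaling line, when $d$ is even. We do not prove the conjecture for $2+2/d<q\le 2+8/(3d)$, and we do not know how to deduce that range from the nondegenerate case. The recent results just mentioned are not used here.

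Theorem \ref{main} $(a)$ is a special case of a result for general weights. Set
\[
\varrho(a,\xi)=(\nabla\phi(\xi)-\nabla\phi(a))\cdot(\xi-a),\qquad
\B(a,h)=\{\xi:\varrho(a,\xi)<h\}.
\]
We call $\B(a,h)$ the \emph{cap} with center $a$ and height $h$. These sets are comparable to the balls of Bruna--Nagel--Wainger \cite{BNW}. For $0<\beta<1$ let
\[
q_\beta=\max\Big(\frac23+\frac4{3\beta},\ \frac2\beta-\frac2d\Big).
\]
Note that $2<q_\beta<2/\beta$.

\begin{thm}\label{weighted}
Let $\phi$ be smooth, convex and of finite type. Suppose that $w\ge 0$ is supported in $B_1$ and
\begin{equation}\label{knapp}
w(a)\le h^\beta|\B(a,h)|^{\beta-1}\qquad\text{for all $a$ and all } 0<h\le1 .
\end{equation}
Then \eqref{ext} holds whenever $q>q_\beta$ and $p'=\beta q$.
\end{thm}

The proof does not involve a damped oscillatory integral, and $w$ need not be smooth. We bound $\E g$ by the $L^2$ norms of $g$ on caps of all heights (Proposition \ref{caps}), in the spirit of Moyua--Vargas--Vega \cite{MVV}. For this we follow the scheme of Wang--Wu \cite{WW}, who combined refined decoupling with incidence bounds for tubes on nondegenerate surfaces. In our case the tubes have different shapes in different directions, and we need versions of both ingredients which allow this. The decoupling inequality comes from stratifying the polynomials that arise as limits of rescalings of $\phi$. The incidence bound is a form of the bush argument of Bourgain \cite{B} and Wolff \cite{W}. Finally, we reach the scaling line by the method of Tao--Vargas--Vega \cite{TVV}. The bilinear estimate which that method requires is derived from the cap estimate.

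\subsection{Applications}
Taking $p=2$ in Theorem \ref{main} settles the $L^2$ affine restriction problem for convex hypersurfaces of finite type.

\begin{cor}
Let $d\ge2$, and let $\phi$ and $w$ be as in either part of Theorem \ref{main}. Then
\[
\int|\widehat F(\xi,\phi(\xi))|^2w(\xi)\,d\xi\le C\|F\|_{2(d+2)/(d+4)}^2 .
\]
\end{cor}

For other damping orders we obtain the following characterization.

\begin{cor}\label{iff}
Let $\phi$ be smooth, convex and of finite type, $z\ge0$, $q>q_\beta$, and $p'=\beta q$. Then \eqref{ext} holds with $w=\mathbf 1_{B_1}\bH^z\phi$ if
\begin{equation}\label{knappz}
h^{dz}|\B(a,h)|^{1-2z}\le C\,(h|\B(a,h)|)^\beta
\end{equation}
for $a\in B_1$ and $0<h\le1$. Conversely, \eqref{ext} implies \eqref{knappz} locally uniformly for $|a|<1$.
\end{cor}

For example, suppose that $|\B(a,h)|\le Ch^\alpha$. Then the surface measure satisfies the extension estimate on the line $q=(1+1/\alpha)p'$ for
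\[
q>2+\max\Big(\frac4{3\alpha},\ \frac2\alpha-\frac2d\Big).
\]
This extends the $L^2$ theorem of Iosevich \cite{I}, which is the case $q=2+2/\alpha$.

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} collects the properties of caps and reduces the results above to Theorem \ref{restricted}. Section \ref{sec:dec} contains the decoupling inequality. In Section \ref{sec:whitney} we deduce Theorem \ref{restricted} from Proposition \ref{caps}, whose proof occupies Section \ref{sec:caps}.

\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if this holds in both directions. The constants may depend on the exponents, on $\epsilon$, on the radius $\Lambda$ of a fixed ball, and on the family $\F$ defined below. They do not depend on the member of $\F$. Points of $\R^{d+1}$ are denoted by $y=(x,t)$, and $w(A)=\int_Aw$.

\section{Preliminary reductions}\label{sec:prelim}

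\subsubsection*{Extending $\phi$ to $\R^d$}
Let $\chi\in C_c^\infty(\{|\xi|<2\})$ equal $1$ on $B_{7/4}$. Let $u$ be a smooth convex function on $\R$ which vanishes on $(-\infty,9/4]$, has $u'>0$ elsewhere, and is affine near $+\infty$. For large $C$, the function $\chi\phi+Cu(|\xi|^2)$ equals $\phi$ on $B_{3/2}$ and has a positive definite Hessian outside that ball. Passing to this function changes $|\B(a,h)|$, for $a\in B_1$ and $h\le1$, by a bounded factor. So we assume that $\phi$ is convex on $\R^d$, satisfies \eqref{type} everywhere, and has bounded derivatives of each order $\ge2$.

Let $\Delta_a(v)=\phi(a+v)-\phi(a)-\nabla\phi(a)\cdot v$. By \cite[Lemma 1.4]{CDMM} (see also \cite[Lemma 4.1]{LO}),
\begin{equation}\label{oned}
\Delta_a(v)\sim\sum_{j=2}^k|(v\cdot\nabla)^j\phi(a)|
\end{equation}
for $|v|\le1$. In particular, the slope of $\phi$ along any line increases by $\sim1$ on each unit interval, so $\Delta_a(v)\sim|v|^2$ for $|v|\ge1$. Hence
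\begin{equation}\label{growth}
0<|\lambda|^k\Delta_a(v)\lesssim\Delta_a(\lambda v)\lesssim\lambda^2\Delta_a(v),\qquad 0<|\lambda|\le1,\ v\ne0 .
\end{equation}

Now let $\phi$ be a convex polynomial of degree at most $k$. Then \eqref{oned} holds for all $v$, with constants depending only on $k$, since $\Delta_a(v)=\max_{0\le\lambda\le1}|\Delta_a(\lambda v)|$. If $\phi$ is affine on a segment, then it is affine on a line, and by convexity on all parallel lines. In that case $\bH\phi\equiv0$ and there is nothing to prove. Otherwise \eqref{growth} holds.

\subsection{Normalization}
As in \cite{CDMM,LO}, we use John's lemma. For $a\in\R^d$ and $h>0$, choose a linear map $L_{a,h}$ such that $L_{a,h}B_1$ is the John ellipsoid of
\[ \{v:\Delta_a(v)+\Delta_a(-v)\le h\}. \]
It is unique up to an orthogonal factor on the right. Put
\[ \phi_{a,h}(\eta)=h^{-1}\Delta_a(L_{a,h}\eta). \]
The function $\psi=\phi_{a,h}$ is \emph{normalized}: $\psi(0)=0$, $\nabla\psi(0)=0$, and $\psi(\eta)+\psi(-\eta)$ is at most $1$ for $|\eta|=1$ and at least $1$ for $|\eta|=\sqrt d$.

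Let $\cP$ be the set of normalized convex polynomials of degree at most $k$. It is compact, and its members are strictly convex by the preceding paragraph. From now on $\F$ denotes either $\cP$, or the family of all $\phi_{a,h}$ with $a\in\R^d$ and $h\le1$, where $\phi$ is the given function of finite type. In both cases the members of $\F$ satisfy \eqref{growth} uniformly, and $\psi\in\F$ implies $\psi_{a,h}\in\F$ for $h\le1$.

\begin{lem}\label{compact}
The family $\F$ is bounded in $C^m(B_\Lambda)$ for all $m,\Lambda$. As $h\to0$, the distance in $C(B_\Lambda)$ from $\psi_{a,h}$ to $\cP$ tends to zero, uniformly in $\psi\in\F$ and $a\in\R^d$.
\end{lem}

\begin{proof}
This is clear for $\F=\cP$. In the other case $\psi_{a,h}=\phi_{a',h'}$ with $h'\le h$, so it suffices to consider $\phi_{a,h}$. By \eqref{type} and \eqref{oned}, $\|L_{a,h}\|\lesssim h^{1/k}$ for $h\le 1$. Thus the derivatives of $\phi_{a,h}$ of order greater than $k$ are $O(h^{1/k})$ on $\R^d$. Since $0\le\phi_{a,h}\le1$ on $B_1$, its Taylor polynomial of degree $k$ has bounded coefficients. This proves the first assertion. It also shows that every limit point as $h\to0$ is a normalized convex polynomial of degree at most $k$.
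\end{proof}

\begin{lem}\label{geom}
Let $\phi\in\F$. The following hold for all $a,b,c,\eta\in\R^d$ and $h>0$.
\begin{enumerate}
\item[$(a)$] $\min(|\eta|^2,|\eta|^k)\lesssim h^{-1}\varrho(a,a+L_{a,h}\eta)\lesssim\max(|\eta|^2,|\eta|^k)$.
\item[$(b)$] $\varrho(b,c)\lesssim\varrho(a,b)+\varrho(a,c)$.
\item[$(c)$] If $\varrho(a,b)\le h$ and $h'\le h$, then
\[ (h'/h)^{1/2}|\eta|\lesssim|L_{a,h}^{-1}L_{b,h'}\eta|\lesssim(h'/h)^{1/k}|\eta| .\]
\item[$(d)$] If $\varrho(a,b)\ge h$, then $|L_{a,h}^\top(\nabla\phi(b)-\nabla\phi(a))|\gtrsim(h\varrho(a,b))^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{growth}, $\phi_{a,h}\sim1$ on the unit sphere, and therefore $\phi_{a,h}(\eta)$ obeys the bounds in $(a)$. By convexity its gradient is bounded on bounded sets. So $\varrho(b,c)\lesssim h$ if $b,c\in a+L_{a,h}B_\Lambda$. Taking $c=a$ and $h=\Delta_a(b-a)$, we get $\varrho(a,b)\lesssim\Delta_a(b-a)$. The reverse inequality follows from convexity, and this proves $(a)$. Taking $h=\varrho(a,b)+\varrho(a,c)$ gives $(b)$.

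Part $(c)$ follows from $(a)$ when $a=b$, and from $(a)$ and $(b)$ when $h=h'$. These two cases imply the general one. Finally, if $\varrho(a,b)\ge h$, then $|L_{a,h}^{-1}(b-a)|\lesssim(\varrho(a,b)/h)^{1/2}$ by $(a)$. Applying the Cauchy--Schwarz inequality in the definition of $\varrho$ yields $(d)$.
\end{proof}

Thus $\varrho$ is a symmetric quasi-metric for which Lebesgue measure is doubling, and $\B(a,h)$ is comparable to the ellipsoid $a+L_{a,h}B_1$. By $(c)$ and comparison of volumes, a cap of height $\lambda h$, $\lambda\ge1$, contains $O(\lambda^{d/2})$ points that are $h$-separated with respect to $\varrho$. Since $\phi$ is normalized, we also have
\begin{equation}\label{size}
h^{1/2}|\eta|\lesssim|L_{a,h}\eta|\lesssim h^{1/k}|\eta|,\qquad a\in B_\Lambda,\ h\le1 .
\end{equation}
For each $h$ we fix a maximal $h$-separated subset of $\R^d$. We let $\cC_h$ be the family of caps of height $h$ centered at its points. These caps cover $\R^d$. They have bounded overlap, even if their heights are multiplied by a constant.

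\subsection{Reduction to a restricted estimate}
Let $L=L_{a,h}$ and $W=(h|\det L|)^\beta$. Put $\tilde f=f(a+L\,\cdot)$ and $\tilde w=W^{-1}|\det L|\,w(a+L\,\cdot)$. Then
\begin{equation}\label{rescale}
|\E_\phi(fw)(x,t)|=W\big|\E_{\phi_{a,h}}(\tilde f\tilde w)\big(L^\top(x+t\nabla\phi(a)),ht\big)\big| .
\end{equation}
The change of variables in $(x,t)$ has Jacobian $W^{1/\beta}$. Hence \eqref{ext} is invariant when $p'=\beta q$. Caps of height $h'$ become caps of height $h'/h$, so \eqref{knapp} is preserved when $h\le1$.

For $q>2$ we define $r(q)\in(2,q)$ by
\[
\frac q{r(q)}=\max\Big(\frac{q+2}4,\ \frac q2-\frac1d\Big).
\]
The first entry is the larger one exactly when $q\le q_*$. If $p'=\beta q$, then $q/p=q-1/\beta$. Thus $q>q_\beta$ is equivalent to $p<r(q)$.

\begin{thm}\label{restricted}
There is $h_\circ>0$ with the following property. Let $q>q_\beta$, $p'=\beta q$, and $\phi\in\F$, and let $w$ satisfy \eqref{knapp}. If $A$ lies in a cap of height $h_\circ$ and $|g|\le w\mathbf 1_A$, then
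\[ \|\E g\|_q\lesssim w(A)^{1/p}. \]
\end{thm}

\begin{proof}[Proof of Theorems \ref{main}, \ref{weighted}, and Corollary \ref{iff}]
The range of $q$ is open and $p<q$. So the Marcinkiewicz theorem \cite[Ch.~V]{SW} turns Theorem \ref{restricted} into \eqref{ext} for $f$ supported in a cap of height $h_\circ$. Rescaling $\phi$ to $\phi_{0,1}$ and using a finite cover, we obtain Theorem \ref{weighted}.

By Lemma \ref{compact},
\begin{equation}\label{hess}
\bH\phi(a)=h^d|\det L_{a,h}|^{-2}\,\bH\phi_{a,h}(0)\lesssim h^d|\B(a,h)|^{-2}
\end{equation}
for $h\le1$. This gives the first part of Corollary \ref{iff}. When $z=1/(d+2)$ and $\beta=d/(d+2)$, the condition \eqref{knappz} always holds and $q_\beta=2+8/(3d)$. Theorem \ref{main} $(a)$ follows. For a polynomial, \eqref{hess} holds and $\phi_{0,h}\in\cP$ for every $h>0$. Applying \eqref{rescale} with $a=0$ and letting $h\to\infty$ gives part $(b)$.

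For the converse in Corollary \ref{iff}, let $\tau=\B(a,h)\subset B_1$. By \eqref{rescale}, $|\E(\mathbf 1_\tau w)|\gtrsim w(\tau)$ on a set of measure $\sim(h|\tau|)^{-1}$. So \eqref{ext} forces $w(\tau)\lesssim(h|\tau|)^\beta$. For fixed $c>0$, the set $\nabla\phi_{a,h}(B_c)$ contains a ball of radius $\gtrsim1$, and hence $\int_{B_c}\bH\phi_{a,h}\gtrsim1$. The integrand is bounded, so it is $\sim1$ on a set of measure $\sim1$. Therefore $w(\tau)\gtrsim h^{dz}|\tau|^{1-2z}$.
\end{proof}

\section{Decoupling with weights}\label{sec:dec}

In this section we prove a version, for the family $\F$, of the refined decoupling inequality of Guth--Iosevich--Ou--Wang \cite{GIOW}, which was also observed by Du and Zhang. For a cap $\theta=\B(a_\theta,\delta)$ we write $L_\theta=L_{a_\theta,\delta}$ and
\[
|(x,t)|_\theta=|L_\theta^\top(x+t\nabla\phi(a_\theta))|+\delta|t| .
\]
Fix a constant $C_0$. We say that $(F_\theta,m_\theta)$ is \emph{adapted} to $\theta$ if $F_\theta$ is a Schwartz function with Fourier support in
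\[ \{(\xi,\xi_{d+1}):\xi\in\B(a_\theta,C_0\delta),\ |\xi_{d+1}-\phi(\xi)|\le\delta\}, \]
and $m_\theta$ is a positive function such that
\[ m_\theta(y+y')\le(1+|y'|_\theta)^{2d+2}\,m_\theta(y) \]
for all $y,y'$. These conditions are invariant under the change of variables in \eqref{rescale}, with $\delta$ replaced by $\delta/h$.

\begin{thm}\label{dec}
Let $2\le q\le q_*$, $\epsilon>0$, $0<\delta\le1$, and $\phi\in\F$. Let $\{\theta\}$ be caps of height $\delta$ with $\delta$-separated centers in $B_\Lambda$, and let $(F_\theta,m_\theta)$ be adapted to $\theta$. Then
\begin{equation}\label{eq:dec}
\Big(\int\Big|\sum_\theta F_\theta\Big|^q\Big(\sum_\theta m_\theta\Big)^{1-\frac q2}\Big)^{\frac1q}
\lesssim\delta^{-\epsilon}\Big(\sum_\theta\int|F_\theta|^qm_\theta^{1-\frac q2}\Big)^{\frac1q}.
\end{equation}
\end{thm}

\subsection{Stratification}
We use the theorem of Bourgain--Demeter \cite{BD} in the following form. Suppose that $G_\nu$ have Fourier supports in the $O(\rho)$-neighborhood of a compact $C^2$ graph in $\R^{j+1}$ with positive definite Hessian, above boundedly overlapping cubes of side $\sim\rho^{1/2}$. Then
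\begin{equation}\label{l2}
\Big\|\sum_\nu G_\nu\Big\|_q\le D\Big(\sum_\nu\|G_\nu\|_q^2\Big)^{1/2}
\end{equation}
with $D=C_\epsilon\rho^{-\epsilon}$, for $2\le q\le2+4/j$. By Fubini's theorem and Minkowski's inequality, the same is true for a cylinder over the graph. Approximation by cylinders is a familiar device for degenerate surfaces; see \cite{PS,LY}.

\begin{lem}\label{onestep}
Let $P\in\cP$, $2\le q\le q_*$, and $\epsilon,\epsilon_\circ>0$. There are finitely many sets $U_i$ covering $B_\Lambda$, numbers $\rho_i>0$ and $D_i\ge1$, and finite partitions of $U_i$ into sets $U_{i,\nu}$ of diameter at most $\rho_i^{1/2}$, with the following properties.
\begin{enumerate}
\item[$(a)$] The inequality \eqref{l2} holds with $D=D_i$ if each $G_\nu$ has Fourier support within distance $3\rho_i$ of the graph of $P$ over $U_{i,\nu}$.
\item[$(b)$] $\sum_iD_i\rho_i^\epsilon\le\epsilon_\circ$.
\end{enumerate}
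\end{lem}

\begin{proof}
We construct closed semi-algebraic sets
\[ \R^d=Z_d\supset Z_{d-1}\supset\dots\supset Z_0\supset Z_{-1}=\emptyset,\qquad \dim Z_j\le j. \]
Given $Z_j$, let $V_j$ consist of the points near which $Z_j$ is a $j$-dimensional $C^3$ manifold and at which $\nabla^2P$ is positive definite on the tangent space. This set is semi-algebraic and relatively open. Put $Z_{j-1}=Z_j\setminus V_j$.

The points near which $Z_j$ is not such a manifold form a set of dimension less than $j$ \cite{BCR}. Hence, if $\dim Z_{j-1}=j$, the restriction of $\nabla^2P$ to the tangent space has constant rank less than $j$ on some open piece of $Z_j$. That piece contains a nonconstant curve $\gamma$ with $\langle\nabla^2P(\gamma)\gamma',\gamma'\rangle=0$. Since $\nabla^2P\ge0$, it follows that $\nabla^2P(\gamma)\gamma'=0$. So $\nabla P$ is constant on $\gamma$, contrary to strict convexity. Thus $\dim Z_{j-1}\le j-1$.

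Let $a\in V_j$. After a rigid motion and subtraction of an affine function, we may assume $a=0$ and $\nabla P(0)=0$, and that $V_j$ is locally a graph $\{(u,G(u)):u\in\R^j\}$ with $\nabla G(0)=0$. The function $\tilde P(u)=P(u,G(u))$ then has a positive definite Hessian near $0$. Let $V$ be a small compact neighborhood of $a$ in $V_j$, and let $U$ be the open $\rho$-neighborhood of $V$ in $\R^d$. On $U$ we have $P(u,v)=\tilde P(u)+O(\rho)$. Partition $U$ according to the cube of side $c\rho^{1/2}$ which contains $u$. For small $c$ and $\rho$ the pieces have diameter at most $\rho^{1/2}$. Since $q_*\le2+4/j$, property $(a)$ holds with $D=C_V\rho^{-\epsilon/2}$, where $C_V$ is independent of $\rho$. When $j=0$ there is a single piece, and $(a)$ is trivial.

We now choose the sets $U_i$ for $j=0,1,\dots,d$ in turn. Suppose that those already chosen cover $Z_{j-1}\cap B_\Lambda$. The uncovered part of $Z_j\cap B_\Lambda$ is a compact subset of $V_j$, so it is contained in finitely many sets $V$ as above. We add their $\rho$-neighborhoods, with $\rho$ so small that $\sum_VC_V\rho^{\epsilon/2}\le\epsilon_\circ/(d+1)$.
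\end{proof}

\subsection{Proof of Theorem \ref{dec}}
Enlarge $\Lambda$ so that $\B(0,1)\subset B_\Lambda$ for all $\phi\in\F$. Apply Lemma \ref{onestep} to each $P\in\cP$, with $\epsilon_\circ$ to be fixed below, and let $\rho(P)=\min_i\rho_i$. Finitely many of the open sets
\[ \{\phi:\|\phi-P\|_{C(B_\Lambda)}<\rho(P)\} \]
cover $\cP$. By Lemma \ref{compact}, they also cover
\[ \F'=\{\phi_{a,h}:\phi\in\F,\ a\in\R^d,\ h\le h_\epsilon\} \]
if $h_\epsilon$ is small. The family $\F'$ is closed under rescaling with $h\le 1$.

Let $\mathbf D(\delta)$ be the best constant that can replace $\delta^{-\epsilon}$ in \eqref{eq:dec} when $\phi\in\F'$ and all $a_\theta\in\B(0,1)$. Since $1-q/2\le0$, splitting the caps into $n$ groups costs at most a factor $n$. So it is enough to show $\mathbf D(\delta)\lesssim\delta^{-\epsilon}$. For the same reason, \eqref{eq:dec} is trivial when $\delta$ is bounded below.

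Let $\phi\in\F'$, choose $P$ from the finite cover, and let $\delta$ be small in terms of that cover. Assign each $\theta$ to one pair $(i,\nu)$ with $a_\theta\in U_{i,\nu}$. Fix $i$. Let $F_\nu$ and $m_\nu$ be the sums of $F_\theta$ and $m_\theta$ over the caps assigned to $(i,\nu)$, omitting empty groups. Put $F=\sum F_\nu$ and $m=\sum m_\nu$. By \eqref{size}, $F_\nu$ has Fourier support within $2\rho_i$ of the graph of $P$ over $U_{i,\nu}$, and $|y|_\theta\le\rho_i|y|$.

Let $\chi\not\equiv0$ be a Schwartz function with Fourier support in the unit ball, and set $\chi_y=\chi(\rho_i(\cdot-y))$. Lemma \ref{onestep} $(a)$ and H\"older's inequality give
\[
m(y)^{1-\frac q2}\|\chi_yF\|_q^q\le D_i^q\sum_\nu m_\nu(y)^{1-\frac q2}\|\chi_yF_\nu\|_q^q .
\]
Under translation by $y'$, the weights $m$ and $m_\nu$ change by at most the factor $(1+\rho_i|y'|)^{2d+2}$. So integration in $y$ yields
\[
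\int|F|^qm^{1-\frac q2}\le (CD_i)^q\sum_\nu\int|F_\nu|^qm_\nu^{1-\frac q2}.
\]
Since $\nabla^2\phi$ is bounded on $B_\Lambda$, the centers in each group lie in a cap of height $C\rho_i$. We rescale that cap and sum over $i$ to obtain
\[
\mathbf D(\delta)\le C\sum_iD_i\,\mathbf D\big(\delta/(C\rho_i)\big),
\]
where $C$ is independent of $\epsilon_\circ$. For small $\epsilon_\circ$, Lemma \ref{onestep} $(b)$ gives $C\rho_i\le1/2$ and $C\sum_iD_i(C\rho_i)^\epsilon\le1$. Induction on $\lfloor\log_2(1/\delta)\rfloor$ now shows $\mathbf D(\delta)\lesssim\delta^{-\epsilon}$. \qed

\section{Decomposition of $(\E g)^2$}\label{sec:whitney}

For $h\le1$ we define
\[
\|g\|_{X_h}=\Big(\sum_{\tau\in\cC_h}\big(h^{-\frac1q}|\tau|^{\frac12-\frac1q}\|g\|_{L^2(\tau)}\big)^r\Big)^{\frac1r},
\qquad
\|g\|_{X^{q,r}}=\sup_h\|g\|_{X_h}.
\]
Suprema and sums in $h$ are taken over dyadic $h\le1$. In this section we deduce Theorem \ref{restricted} from the next proposition, in which no weight appears.

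\begin{prop}\label{caps}
Let $q>2$, $2\le r<r(q)$, $\epsilon>0$, and $\phi\in\F$. If $\supp g\subset B_\Lambda$ and $Y\subset\R^{d+1}$ is a union of $n$ unit cubes, then
\[ \|\E g\|_{L^q(Y)}\lesssim n^\epsilon\|g\|_{X^{q,r}} . \]
\end{prop}

\subsection{A bilinear estimate}
The loss $n^\epsilon$ will be absorbed by a gain which occurs for transversal pieces.

\begin{lem}\label{bilinear}
Let $q,p,\phi,w$ be as in Theorem \ref{restricted}, and let $c_\circ>0$. Let $A_1,A_2\subset B_\Lambda$, and suppose that for some unit vector $v$
\begin{equation}\label{trans}
v\cdot(\nabla\phi(\xi_1)-\nabla\phi(\xi_2))\ge c_\circ,\qquad\xi_1\in A_1,\ \xi_2\in A_2 .
\end{equation}
Let $|g_i|\le w\mathbf 1_{A_i}$ and $\mu=w(A_1\cup A_2)$. Then, for some $\gamma>0$ depending only on $d,\beta,q$,
\[ \|\E g_1\E g_2\|_{q/2}\lesssim_{c_\circ}\mu^{2/p+\gamma}. \]
\end{lem}

\begin{proof}
Write $e(s)=1-1/(\beta s)$, so that $e(q)=1/p$. Choose $q_1$ with $q_\beta<q_1<\min(q,2/\beta)$, and let $1/p_1=e(q_1)$. Then $2<p_1<r(q_1)$. Fix $r\in(p_1,r(q_1))$ and let $X=X^{q_1,r}$. Note that $\mu\lesssim1$.

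We first observe that if $\supp g\subset B_\Lambda$, $\|g\|_1\le\mu$, and $\|g\|_X\le b\,\mu^{1/p_1}$ with $b\lesssim1$, then
\begin{equation}\label{lin}
\|\E g\|_s\lesssim\mu^{e(s)-\epsilon}\,b^{q_1/s},\qquad s>q_1 .
\end{equation}
Indeed, $|\E g|\le\mu$ and $|\nabla\E g|\lesssim\mu$. Let $0<\lambda\le1$. If a unit lattice cube meets $\{|\E g|>\lambda\mu\}$, then $|\E g|>\lambda\mu/2$ on a part of the cube of measure $\gtrsim\lambda^{d+1}$. Applying Proposition \ref{caps} to $n$ such cubes gives $n\lambda^{d+1}(\lambda\mu)^{q_1}\lesssim n^{1/2}$. So there are $O((\lambda\mu)^{-C})$ of them in all. A second application gives
\[
|\{|\E g|>\lambda\mu\}|\lesssim\lambda^{-q_1-\epsilon}\mu^{-1/\beta-\epsilon}\,b^{q_1},
\]
and \eqref{lin} follows by integration in $\lambda$.

For $\tau\in\cC_h$ put $W_\tau=(h|\tau|)^\beta$. By \eqref{knapp}, $w\lesssim W_\tau/|\tau|$ on $\tau$. Let $A=A_1\cup A_2$. If $|g|\le w\mathbf 1_A$, the term of $\tau$ in $\|g\|_X$ is therefore at most a constant times
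\[
\kappa_\tau=W_\tau^{\frac1{p_1}-\frac12}\,w(A\cap\tau)^{\frac12}\lesssim w(A\cap\tau)^{\frac1{p_1}} .
\]
Thus $\sum_{\tau\in\cC_h}\kappa_\tau^{p_1}\lesssim\mu$, and \eqref{lin} applies to $g$ with $b\sim1$. In particular, we may assume $\mu\le1/2$.

Let $\vartheta>0$ be small. Call $\tau$ \emph{heavy} if $\kappa_\tau\ge\mu^{1/p_1+\vartheta}$. Let $g_i^1$ be the restriction of $g_i$ to the union of the heavy caps of all dyadic heights, and let $g_i^0=g_i-g_i^1$. Only caps that are not heavy contribute to $\|g_i^0\|_X$. So \eqref{lin} applies to $g_i^0$ with $b\sim\mu^{\vartheta(1-p_1/r)}$. By H\"older's inequality, the three products which involve $g_1^0$ or $g_2^0$ satisfy the desired estimate, once $\epsilon$ is small in terms of $\vartheta$.

It remains to treat $G=\E g_1^1\,\E g_2^1$. A heavy cap satisfies
\[
\mu^{1+p_1\vartheta}\lesssim w(A\cap\tau)\lesssim W_\tau\le\mu^{1-C\vartheta}.
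\]
Since $h^{d/2}\lesssim|\tau|\lesssim1$, its height satisfies $\mu^C\lesssim h\lesssim\mu^{1/(d+2)}$ if $\vartheta$ is small. Consequently there are $O(\mu^{-C\vartheta})$ heavy caps. We split $g_i^1$ into disjointly supported pieces, each supported in one of them.

Let $f_1,f_2$ be such pieces of $g_1^1,g_2^1$, in caps $\tau_1,\tau_2$ of heights $h_1,h_2$. Then $\E f_1\E f_2$ is the Fourier transform of the push-forward of $f_1\otimes f_2$ under
\[ (\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\phi(\xi_1)+\phi(\xi_2)). \]
This measure has total mass $O(W_{\tau_1}W_{\tau_2})$. For fixed $\zeta$, the function $\xi\mapsto\phi(\xi)+\phi(\zeta-\xi)$ is convex. So, on each line parallel to $v$, it is injective on the set where its derivative is at least $c_\circ$. By \eqref{size}, the projection of $\tau_i$ along $v$ has measure $O(|\tau_i|h_i^{-1/2})$. Hence, by \eqref{trans}, the push-forward has a density bounded by a constant times
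\[
\frac{W_{\tau_1}W_{\tau_2}}{|\tau_1||\tau_2|}\,\min_{i}|\tau_i|h_i^{-1/2}.
\]
Replacing the minimum by the geometric mean and using Plancherel's theorem, we get
\[
\|\E f_1\E f_2\|_2\lesssim\prod_{i=1,2}W_{\tau_i}^{e(4)}h_i^{1/8}.
\]
Summing over the pieces gives $\|G\|_2\lesssim\mu^{2e(4)+1/(4d+8)-C\vartheta}$. We fix $\vartheta$ so that $C\vartheta\le1/(8d+16)$. This finishes the proof if $q=4$. Otherwise choose $s>q_1$ such that $q$ lies strictly between $s$ and $4$. By \eqref{lin}, $\|G\|_{s/2}\lesssim\mu^{2e(s)-2\epsilon}$. Since $e(s)$ is affine in $1/s$, H\"older's inequality gives the desired bound for $\|G\|_{q/2}$ when $\epsilon$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{restricted}}
By Christ's theorem \cite[Theorem 11]{Ch}, there are $\delta_\circ\in(0,1)$ and nested partitions $\mathcal Q_j$ of $\R^d$, up to null sets, such that
\[ \B(a_Q,ch_j)\subset Q\subset\B(a_Q,Ch_j),\qquad Q\in\mathcal Q_j,\ h_j=\delta_\circ^j . \]
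The constants depend only on those in Lemma \ref{geom}. Let $M$ be a large constant. Call $Q,Q'\in\mathcal Q_j$ \emph{close} if $\varrho(a_Q,a_{Q'})\le Mh_j$. Take $h_\circ=h_{j_\circ}$ small in terms of $M$. Any two members of $\mathcal Q_{j_\circ}$ which meet $A$ are close.

For $\xi\ne\xi'$ in $A$, consider the first $j>j_\circ$ for which the cubes containing $\xi$ and $\xi'$ are not close. This covers almost all of $A\times A$ by disjoint products $Q\times Q'$ with
\[ Mh_j<\varrho(a_Q,a_{Q'})\le CMh_j\le1. \]
Each $Q$ has $O(1)$ partners $Q'$. Writing $g_Q=g\mathbf 1_Q$, we have
\[ (\E g)^2=\sum_{(Q,Q')}\E g_Q\,\E g_{Q'} . \]

Rescale such a pair by \eqref{rescale}, with $a=a_{Q}$ and $h=\varrho(a_Q,a_{Q'})$. The new centers $0$ and $b$ satisfy $|b|\sim1$ and $b\cdot\nabla\phi_{a,h}(b)=1$, and the new cubes have diameter $O(M^{-1/k})$. So \eqref{trans} holds with $v=-b/|b|$ if $M$ is large. Set $W_Q=(h_j|Q|)^\beta$ and $\mu_{Q,Q'}=w(A\cap(Q\cup Q'))$. Then $\mu_{Q,Q'}\lesssim W_Q$, and Lemma \ref{bilinear} gives
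\begin{equation}\label{pair}
\|\E g_Q\E g_{Q'}\|_{q/2}\lesssim\mu_{Q,Q'}^{2/p}\,(\mu_{Q,Q'}/W_Q)^\gamma .
\end{equation}

Cubes of the same generation can have very different volumes, so we group the pairs according to $W_Q\sim2^{-l}$. Within a group, the caps $\B(a_Q,C'h_j)$ have bounded overlap for any fixed $C'$. Indeed, if such a cap contains $\xi$, then $W_Q\sim(h_j|\B(\xi,h_j)|)^\beta$. The last quantity decreases at least geometrically in $j$, so only $O(1)$ generations occur.

The Fourier transform of $\E g_Q\E g_{Q'}$ in $x$ is supported in $Q+Q'$, which lies in the ellipsoid $2a_Q+L_{a_Q,h_j}B_C$. Within a group, the doubles of these ellipsoids have bounded overlap. Let $s=\min(q/2,(q/2)')$. We insert smooth multipliers adapted to the ellipsoids and interpolate between Plancherel's theorem and the trivial bounds on $L^1$ and $L^\infty$, as in \cite[Lemma 6.1]{TVV}. This shows that the $L^{q/2}$ norm of the sum over a group is bounded by the $\ell^s$ norm of the quantities \eqref{pair}.

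Let $\mu=w(A)$. In each group $\sum\mu_{Q,Q'}\lesssim\mu$ and $\mu_{Q,Q'}\lesssim\min(\mu,2^{-l})$. Moreover, $p<r(q)\le\min(q,2q/(q-2))=2s$. Therefore
\[
\|\E g\|_q^2\lesssim\sum_{l}\mu^{\frac1s}\min(\mu,2^{-l})^{\frac2p-\frac1s}\min(2^l\mu,1)^\gamma\lesssim\mu^{\frac2p}.
\]
This completes the proof. \qed

\section{Proof of Proposition \ref{caps}}\label{sec:caps}

\subsection{Wave packets}
Let $I$ be an interval with center $t_I$ and dyadic length $R\ge1$, and put $\delta=1/R$. By Lemma \ref{geom}, there are real functions $\psi_\theta$, $\theta\in\cC_\delta$, with $\sum\psi_\theta^2=1$, such that the functions $\psi_\theta(a_\theta+L_\theta\,\cdot)$ are supported in a fixed cube and have uniformly bounded derivatives. We expand $\psi_\theta ge^{it_I\phi}$ in a Fourier series on the corresponding parallelepiped. This gives
\[
g=\sum_Tc_Tg_T,\qquad
g_T(\xi)=c\,|\det L_\theta|^{-\frac12}\psi_\theta(\xi)e^{-i(x_T\cdot\xi+t_I\phi(\xi))},
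\]
where $c_T=\langle g,g_T\rangle$, $T=(\theta,x_T)$, and $L_\theta^\top x_T$ runs over a fixed lattice. For each $\theta$ we have $\sum_{x_T}|c_T|^2=\|\psi_\theta g\|_2^2$.

Put $y_T=(x_T,t_I)$ and
\[
\lambda T=\{y:|y-y_T|_\theta\le\lambda\},\qquad\omega_T(y)=(1+|y-y_T|_\theta)^{-2d-2}.
\]
Let $\chi_I(t)=\chi(\delta(t-t_I))$, where $\chi$ is a Schwartz function with $\supp\widehat\chi\subset[-1,1]$ and $|\chi|\ge1$ on $[-1,1]$. By \eqref{rescale}, Lemma \ref{compact}, and integration by parts,
\begin{equation}\label{packet}
|\chi_I(t)\E g_T(y)|\lesssim_m|\theta|^{\frac12}(1+|y-y_T|_\theta)^{-m}
\end{equation}
for every $m$.

The next lemma shows that $N$ tubes have multiplicity $O(N^{1/2})$ once a short segment has been removed from each of them.

\begin{lem}\label{bush}
Let $\T$ be a set of $N$ indices $T$, and let $K\ge1$. There are $t_T\in I\cup\{\infty\}$ such that
\[
\sum_{T\in\T:\,|t-t_T|\ge R/K}\omega_T(x,t)\lesssim K^dN^{1/2},\qquad(x,t)\in\R^d\times I .
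\]
\end{lem}

\begin{proof}
Let $y=(x,t)$ and $y'=(x',t')$ with $|t-t'|\ge R/K$. We claim that for $\lambda\ge1$
\begin{equation}\label{two}
\#\{T:y,y'\in\lambda T\}\lesssim K^d\lambda^{2d}.
\end{equation}
Since $\phi$ grows superlinearly, there is $b$ with $\nabla\phi(b)=-(x-x')/(t-t')$. If $y,y'\in\lambda T$, then
\[ |L_\theta^\top(\nabla\phi(a_\theta)-\nabla\phi(b))|\le2\lambda K\delta . \]
By Lemma \ref{geom} $(d)$, $\varrho(a_\theta,b)\lesssim(\lambda K)^2\delta$. This leaves $O((\lambda K)^d)$ caps $\theta$, and $O(\lambda^d)$ points $x_T$ for each of them. Hence \eqref{two} holds.

We now remove indices successively. Suppose that there are $y_i=(x_i,t_i)\in\R^d\times I$ and $\lambda_i\ge1$ such that $y_i\in\lambda_iT$ for at least $\lambda_i^{2d}N^{1/2}$ of the remaining $T$. Then we remove all these $T$ and set $t_T=t_i$ for them. When the process stops, we have $\sum_i\lambda_i^{2d}\le N^{1/2}$.

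Set $t_T=\infty$ for the indices that remain. Summing over dyadic $\lambda\ge1$, we see that they contribute at most a constant times $\sum_\lambda\lambda^{-2d-2}\lambda^{2d}N^{1/2}\lesssim N^{1/2}$. By \eqref{two}, the indices removed at the $i$-th step contribute at most a constant times
\[ \sum_\lambda\lambda^{-2d-2}K^d(\lambda\lambda_i)^{2d}\lesssim K^d\lambda_i^{2d} \]
when $|t-t_i|\ge R/K$. Summation over $i$ proves the lemma.
\end{proof}

\subsection{Estimate on a slab}
Let
\[ \|g\|_{(R)}=\Big(\sum_{1/R\le h\le1}\|g\|_{X_h}^r\Big)^{1/r}. \]
We will twice use the following observation. Suppose that each $g_J$ is a partial sum of a wave packet expansion of $g$ at height $1/R$. Suppose also that, for each $\theta$, the squares $|c_T|^2$ of the coefficients with cap $\theta$ in all the $g_J$ together add up to $O(\|g\|_{L^2(\supp\psi_\theta)}^2)$. Then
\begin{equation}\label{orth}
\sum_J\|g_J\|_{(R)}^q\lesssim\|g\|_{(R)}^q .
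\end{equation}
Indeed, if $\tau$ has height $h\ge1/R$, then $\sum_J\|g_J\|_{L^2(\tau)}^2\lesssim\|g\|_{L^2(\tau^*)}^2$, where $\tau^*$ is the concentric cap of height $Ch$. The latter meets $O(1)$ members of $\cC_h$, all of volume $\sim|\tau|$. Since $2\le r\le q$, \eqref{orth} follows.

\begin{lem}\label{slab}
Under the assumptions of Proposition \ref{caps},
\[ \|\E g\|_{L^q(\R^d\times I)}\lesssim R^\epsilon\|g\|_{(R)} . \]
\end{lem}

\begin{proof}
By \eqref{size}, there is a dyadic $R_\circ$ such that $\supp\psi_\theta$ has diameter at most $(R_\circ/R)^{1/k}$ whenever it meets $B_{\Lambda+1}$. For $R\ge R_\circ$, let $\mathbf A(R)$ be the best constant in
\[ \|\E g\|_{L^q(\R^d\times I)}\le\mathbf A(R)\|g\|_{(R)} \]
for $g$ supported in the ball of radius $\Lambda+(R_\circ/R)^{1/k}$. Bounded values of $R$ cause no difficulty, since $\|\E g(\cdot,t)\|_q\lesssim\|g\|_2\lesssim\|g\|_{X_1}$.

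Let $K\ge2^k$ be dyadic and $R\ge KR_\circ$. Expand $g$ in wave packets and set
\[ b_T=\delta^{-\frac1q}|\theta|^{\frac12-\frac1q}|c_T| . \]
We normalize so that $\sum b_T^r=1$. Since $r\ge2$, we then have $\|g\|_{(R)}\gtrsim1$. Sort the indices into classes on which $b_T\sim2^{-l}$, $l\ge0$, and $|\theta|$ is constant up to a factor of $2$. For each $l$ there are $O(\log R)$ classes, and each has $N\lesssim2^{lr}$ members. We choose the times $t_T$ by applying Lemma \ref{bush} to each class separately. Divide $I$ into $K$ equal intervals $J$, and put
\[ g_J=\sum_{T:\,\operatorname{dist}(t_T,J)<R/K}c_Tg_T . \]

Each $T$ occurs in at most three of the $g_J$, so \eqref{orth} holds with a constant independent of $K$. Since $K\ge2^k$, the supports of the $g_J$ are admissible for $\mathbf A(R/K)$. Hence
\begin{equation}\label{near}
\Big(\sum_J\|\E g_J\|^q_{L^q(\R^d\times J)}\Big)^{1/q}\le C\mathbf A(R/K)\|g\|_{(R)} .
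\end{equation}

To estimate $\E(g-g_J)$, fix $J$ and a class. Let $\T_J$ consist of the members of the class that do not occur in $g_J$. Choose $\alpha$ so that $|c_T||\theta|^{1/2}\sim\alpha$ on the class. For each $\theta$ that occurs in $\T_J$, define
\[
F_\theta=\alpha^{-1}\chi_I\sum_{x_T}c_T\E g_T,\qquad m_\theta=\sum_{x_T}\omega_T,
\]
where the sums are over $T=(\theta,x_T)\in\T_J$. The pair $(F_\theta,m_\theta)$ is adapted to $\theta$, and $|F_\theta|\lesssim m_\theta\lesssim1$ by \eqref{packet}. Let $F=\sum F_\theta$, $m=\sum m_\theta$, and $s=\min(q,q_*)$. Then $|F|\lesssim m$, and $m\lesssim K^dN^{1/2}$ on $\R^d\times J$ by Lemma \ref{bush}. Theorem \ref{dec} gives
\begin{align*}
\int_{\R^d\times J}|F|^q
&\lesssim_KN^{\frac12(q-\frac s2-1)}\int|F|^sm^{1-\frac s2}\\
&\lesssim_KR^{\epsilon q}N^{\frac12(q-\frac s2-1)}\sum_\theta\int m_\theta .
\end{align*}
We have $\int\omega_T\sim(\delta|\theta|)^{-1}$ and $\alpha(\delta|\theta|)^{-1/q}\sim2^{-l}$. Also $1+\frac12(q-\frac s2-1)=q/r(q)$. Thus the class contributes at most
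\[ C_KR^\epsilon2^{-l}N^{1/r(q)}\lesssim_KR^\epsilon2^{-l(1-r/r(q))} \]
to $\|\E(g-g_J)\|_{L^q(\R^d\times J)}$. This is summable in $l$ because $r<r(q)$. Summing over the classes and over $J$, and using \eqref{near}, we obtain
\[ \mathbf A(R)\le C\mathbf A(R/K)+C_{K,\epsilon}R^{2\epsilon}. \]
If $K^{2\epsilon}\ge2C$, iteration gives $\mathbf A(R)\lesssim R^{2\epsilon}$.
\end{proof}

\subsection{Sparse families of balls}
It remains to replace $R^\epsilon$ by $n^\epsilon$. We adapt Tao's $\epsilon$-removal argument \cite{T1}.

\begin{lem}\label{sparse}
There is a positive integer $\Gamma$ with the following property. Let $R$ be a large dyadic number, and let $Y$ be a union of at most $R$ balls of radius $R$ whose centers $y_i$ are $R^\Gamma$-separated. Then, under the assumptions of Proposition \ref{caps},
\[ \|\E g\|_{L^q(Y)}\lesssim R^\epsilon\|g\|_{X^{q,r}} . \]
\end{lem}

\begin{proof}
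Let $I_i$ be the projection of the $i$-th ball to the $t$-axis. Expand $g$ in the wave packets associated with $I_i$. Let $\T_i$ be the set of $T$ in this expansion for which $y_i\in R^2T$ and $\supp\psi_\theta$ meets $B_\Lambda$. Let $g_i$ be the corresponding partial sum. By \eqref{packet}, $\E g-\E g_i=O(R^{-m}\|g\|_2)$ on the $i$-th ball for every $m$. This error is acceptable, since $\|g\|_2\lesssim\|g\|_{X_1}$.

By \eqref{size}, $\#\T_i\le R^C$ and $|y_T-y_i|\le R^C$ for $T\in\T_i$. Let $T\in\T_i$ and $T'\in\T_j$ with $i\ne j$. Then $\langle g_T,g_{T'}\rangle$ is an integral with phase $(y_{T'}-y_T)\cdot(\xi,\phi(\xi))$, whose amplitude has $C^1$ norm at most $R^C$. By \eqref{growth} and Lemmas \ref{compact} and \ref{geom}, the members of $\F$ satisfy \eqref{type} uniformly on bounded sets. So van der Corput's lemma \cite[Ch.~VIII]{St} gives
\[ |\langle g_T,g_{T'}\rangle|\lesssim R^{C-\Gamma/k}. \]

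Fix $\theta$, and consider the Gram matrix of all the packets with cap $\theta$ in the families $\T_i$. Its diagonal blocks have norm at most $1$. If $\Gamma$ is large, the rest of the matrix has norm $O(1)$. Hence the squares of the corresponding coefficients add up to $O(\|g\|_{L^2(\supp\psi_\theta)}^2)$. Lemma \ref{slab} and \eqref{orth} now give
\[
\Big(\sum_i\|\E g_i\|_{L^q(\R^d\times I_i)}^q\Big)^{1/q}\lesssim R^{\epsilon/2}\|g\|_{(2R)}\lesssim R^\epsilon\|g\|_{X^{q,r}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{caps}]
We may assume $n\ge2$. Let $S$ be the set of centers of the cubes, and let $n(y,R)$ be the number of points of $S$ at distance less than $R$ from $y$. Fix a large integer $m$. Let $R_0$ be a dyadic number comparable to a large multiple of $n$, and put $R_{j+1}=2(4R_j)^\Gamma$.

For each $y\in S$ there is $j<m$ such that $n(y,R_{j+1})\le n^{1/m}\,n(y,R_j)$. Sort $S$ into $O(m\log n)$ classes according to this $j$ and to the dyadic size of $n(y,R_j)$. In each class choose a maximal $2R_j$-separated subset $S'$. The balls of radius $4R_j$ about its points cover the cubes of the class. The balls of radius $R_j$ about its points are disjoint and contain comparably many points of $S$. So each point of $S'$ has $O(n^{1/m})$ others within distance $R_{j+1}/2$. Thus $S'$ splits into $O(n^{1/m})$ sets which are $(4R_j)^\Gamma$-separated.

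Lemma \ref{sparse} applies to each of these sets with $R=4R_j\lesssim_m n^{\Gamma^m}$. Consequently, for every $\epsilon'>0$,
\[
\|\E g\|_{L^q(Y)}\lesssim_{m,\epsilon'}n^{1/m+\epsilon'\Gamma^m}(\log n)\,\|g\|_{X^{q,r}} .
\]
Taking $m$ large and then $\epsilon'$ small completes the proof.
\end{proof}

\end{document}
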